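\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}{Theorem}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ind{{\mathbb I}}
\def\hH{\widehat H}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cO{{\cal O}}
\def\be{{\bf e}}
\def\eps{\varepsilon}
\def\Var{{\rm Var}}

\title{Beyond the Ansatz:\\ Sharp Conditions and Rates for Local Nearest Neighbor Entropy Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-LNN estimator of Gao, Oh and Viswanath estimates differential entropy in $\R^d$ by fitting a Gaussian around each sample, with the $k$-nearest neighbor distance as bandwidth. Its consistency rests on an unproved exchange of limits, and the rate of its bias was left open. We show that the estimator is well defined exactly when $k\ge d+2$. It is then consistent for all $s$-H\"older densities with $q$ moments if $q(s-1)>2(s+d)$, and not if this inequality is reversed. Counting each sample in its own neighborhood removes the need for smoothness: for $k\ge d$ and any density of finite entropy, the resulting estimator is $L_1$ consistent if and only if $\E\log(1+\|X\|)<\infty$. For both versions we prove rates for the bias and $O(1/n)$ bounds on the variance. We also show that their error stays bounded for samples near a lower dimensional surface, in a regime where the error of the Kozachenko--Leonenko estimator diverges.
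\end{abstract}

\section{Introduction}

The standard nonparametric estimator of the entropy $H(X)=-\int f\log f$ from $n$ i.i.d.\ samples is that of Kozachenko and Leonenko (KL) \cite{KL}. It treats $f$ as constant on each $k$-nearest neighbor (NN) ball, and so it is badly biased when the coordinates of $X$ are strongly dependent \cite{GVG}. Several proposals replace the ball by a shape fitted to the neighbors \cite{GVG,LP,LSB}.

Gao, Oh and Viswanath \cite{GOV} derived such an estimator from local likelihood and called it $k$-LNN. They observed that for fixed $k$ its asymptotic bias should be a constant that does not depend on $f$ and can be subtracted. Their Theorem~1 states that the corrected estimator is asymptotically unbiased for $k\ge3$ and twice continuously differentiable $f$. It also bounds the variance by $O((\log n)^2/n)$ when $\E\log^2f(X)<\infty$. The proof establishes convergence in law of one summand. To pass to expectations it assumes an exchange of limits (their Ansatz~1) and treats the local score as bounded. The sequel \cite{GOV17} makes boundedness an explicit ansatz.

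The score is not bounded, since it contains the inverse of a covariance matrix estimated from a few points. Its integrability decides whether the theorem holds, and is the subject of this paper.

\medskip\noindent{\bf Main Results}:
\begin{enumerate}
\item {\bf Range of validity}. Without any ansatz, we find the exact threshold in $k$ for consistency of $k$-LNN and the critical curve in smoothness and tail decay. Outside this range the conclusion of \cite[Theorem~1]{GOV} fails. The variance is $O(1/n)$ in a smaller range, whose threshold in $k$ is again exact (Theorem~\ref{thm:orig}).
\item {\bf Universal consistency}. Adding $1$ to the kernel sum gives an estimator that is consistent for every density with finite entropy and a finite logarithmic moment. The conditions on the tail, on $k$, and on the number of neighbors used are all necessary (Theorem~\ref{thm:univ}).
\item {\bf Rates}. We bound the bias of both versions over H\"older balls, which answers a question in \cite[Section~7.2]{GOV}. For smoothness at most two, the second version is minimax up to logarithms (Theorem~\ref{thm:rate}).
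\item {\bf Geometric adaptivity}. For samples within $\sigma$ of a smooth $d_0$-dimensional graph, both versions have bounded error once $n\gtrsim\sigma^{-d_0/2}$. The KL estimator needs $n\gtrsim\sigma^{-d_0}$ (Theorem~\ref{thm:tube}).
\end{enumerate}
Section~\ref{sec:def} defines the estimators, the next four sections state these results, and the proofs follow the discussion.

\section{Local likelihood and its moment matrix}\label{sec:def}

Let $X_1,\dots,X_n$ be i.i.d.\ with density $f$ and law $\mu$ on $\R^d$. Throughout, $k$ is fixed, $n$ is sufficiently large, and the number $m=m_n$ of neighbors used satisfies $k+d+1\le m\le n-2$. Positive constants $C,c$ do not depend on $n$, $m$ or running indices. We write $B(x,r)$ for a closed ball, $c_d$ for the volume of $B(0,1)$, and $\lambda$ for the uniform law on $B(0,1)$.

Fix a sample $X_i$. Let $X_{(l)}$ be its $l$-th nearest neighbor, at distance $\rho_l$, and put
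\[
y_l=(X_{(l)}-X_i)/\rho_k,\qquad w_l=e^{-\|y_l\|^2/2}.
\]
For $\theta\in\{0,1\}$ and a truncation level $j$, define
\[
S_0=\theta+\sum_{l\le j}w_l,\qquad \bar y=\frac1{S_0}\sum_{l\le j}w_ly_l,\qquad
\Sigma=\frac1{S_0}\sum_{l\le j}w_ly_ly_l^T-\bar y\bar y^T,
\]
\[
Q_j=\bar y^T\Sigma^{-1}\bar y,\qquad \Phi_j=-\log S_0+\tfrac12\log\det\Sigma+\tfrac12Q_j .
\]
We add a second index $i$ when the center matters; otherwise the center is $X_1$. The degree-two local likelihood estimate \cite{Loa,HJ} of $f(X_i)$ is $e^{-\Phi_m}/(n(2\pi)^{d/2}\rho_k^d)$, see \cite[Proposition~2.1]{GOV}. The point $X_i$ is left out of the fit when $\theta=0$ and included when $\theta=1$. The entropy estimators are
\begin{equation}\label{eq:est}
\hH_\theta=\frac1n\sum_{i=1}^n\big\{\log(nc_d\rho_{k,i}^d)+\Phi_{m,i}\big\}-\psi(k)-b_m .
\end{equation}
Here $\psi$ is the digamma function, and $b_m$ is the mean of $\Phi_m$ when the center is $0$ and the neighbors are $m$ i.i.d.\ points from $\lambda$. Thus $b_m$ depends only on $\theta,k,d,m$. Deleting $\Phi_{m,i}$ and $b_m$ gives the KL estimator $\hH_{\rm KL}$.

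The $k$-LNN estimator is $\hH_0$ with $m=\lceil\log n\rceil$. The theorem in \cite{GOV} is stated with $b_\infty$, the corresponding mean for a homogeneous Poisson process, and $b_m$ is suggested there for practical use. When these constants are finite, $b_m\to b_\infty$ (Lemma~\ref{lem:unif}). The choice therefore affects only our rates for the bias, which refer to $b_m$.

We study $\Phi_j$ through a $(d+1)\times(d+1)$ moment matrix. With $\be=(1,0,\dots,0)$, $v_l=(1,y_l)$ and $\rho=\rho_{k+2}$, put
\[
M_j=\theta\,\be\be^T+\sum_{l\le j}w_lv_lv_l^T,\qquad \Lambda=1+\|M_{k+1}^{-1}\|,\qquad
W=k+2+\sum_{l=k+2}^m e^{-\rho_l^2/(8\rho^2)}\le m+1 .
\]

\begin{propo}\label{pro:det}
With the maximum taken over affine functions $a$ with $a(0)=1$,
\begin{equation}\label{eq:id}
\Phi_j=\tfrac12\log\det M_j-\tfrac{d+3}2\log S_0+\tfrac12Q_j,\qquad
1+Q_j=S_0\,\be^TM_j^{-1}\be=\max_a\frac{S_0}{\theta+\sum_{l\le j}w_la(y_l)^2}.
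\end{equation}
If $M_{k+1}$ is invertible and $k<j\le m$, then
\begin{equation}\label{eq:env}
|\Phi_j-\tfrac12Q_j|\le C\log(W\Lambda),\qquad 1\le1+Q_j\le W\Lambda^{1-\theta},
\end{equation}
and for $j<j'\le m$,
\begin{equation}\label{eq:incr}
|\Phi_{j'}-\Phi_j|\le CW\Lambda^{1-\theta}\log\big(1+CW\Lambda e^{-\|y_{j+1}\|^2/8}\big).
\end{equation}
\end{propo}

\section{Range of validity of the $k$-LNN estimator}

For $s>0$, let $\|f\|_{C^s}$ be the sum of the sup norms on $\R^d$ of the derivatives of order less than $s$ and the H\"older seminorm, with exponent $s-\lceil s\rceil+1$, of those of order $\lceil s\rceil-1$. For $q>0$, let $\cF_{s,q}$ be the set of densities with $\|f\|_{C^s}<\infty$ and $\E\|X\|^q<\infty$.

\begin{thm}\label{thm:orig}
Let $\theta=0$ and $m=\lceil\log n\rceil$.
\begin{itemize}
\item[(a)] If $k\ge d+2$ and $q(s-1)>2(s+d)$, then $\E|\hH_0-H(X)|\to0$ for every $f\in\cF_{s,q}$, and the bias is $O(n^{-c})$ for some $c>0$.
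\item[(b)] If $k\ge d+4$ and $q(s-3)>4(s+d)$, then $\Var[\hH_0]=O(1/n)$ for every $f\in\cF_{s,q}$.
\item[(c)] If $k\le d+1$, then $\E\Phi_m^+=\infty$ for every continuous $f$, and neither $b_m$ nor $b_\infty$ is finite. If $k\in\{d+2,d+3\}$, then $\E\hH_0^2=\infty$ for all $s,q$ and every $f\in\cF_{s,q}$.
\item[(d)] If $k\ge d+2$ and $q(s-1)<2(s+d)$, then $\limsup_n\E\hH_0=\infty$ for some infinitely differentiable $f\in\cF_{s,q}$.
\end{itemize}
\end{thm}

For the smoothness $s=2$ considered in \cite{GOV}, the critical number of moments is $2d+4$. For $d\ge7$, none of the values $4\le k\le8$ recommended there gives a finite bias constant.

\medskip\noindent{\bf Key estimate}: The term $Q_m$ is large when the neighbors lie close to a hyperplane that misses the center. For $k$ points and distance $\eps$ this has probability about $\eps^{k-d}$, and it makes $Q_m$ about $\eps^{-2}$. At $k=d+2$ this count alone gives a logarithmic divergence, and the $(k+1)$-th neighbor is needed to make the mean finite.

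\begin{lemma}\label{lem:ball}
Let $z_1,\dots,z_{k+1}$ be i.i.d.\ with a density on $B(0,1)$, regarded as the neighbors of $0$. Let $\omega(\eps)$ be the supremum over hyperplanes of the probability that $z_1$ is within distance $\eps$ of the hyperplane. Put
\[
\Lambda_0=1+\max_{|J|=k}\Big\|\Big(\theta\,\be\be^T+\sum_{l\in J}(1,z_l)(1,z_l)^T\Big)^{-1}\Big\|.
\]
\begin{itemize}
\item[(a)] If $k\ge d+1-\theta$, then $\Lambda\le2\Lambda_0$ and $\Pr(\Lambda_0>\eps^{-2})\le C\omega(C\eps)^{k-d+\theta}$.
\item[(b)] Let $\theta=0$, $p\in\{1,2\}$, $k\ge d+2p$, and $\omega(\eps)\le A\eps$ for all $\eps$, where $A\ge1$. If $r$ is the $k$-th smallest of the $\|z_l\|$, then
\[
\E\Lambda^p\le CA^{2p}\log(2A),\qquad \E\big[\Lambda^{p+1/4}e^{-2/r^2}\big]\le CA^{2p+1}.
\]
\end{itemize}
The constants depend only on $k$ and $d$.
\end{lemma}

\section{Universal consistency}

The failure in Theorem~\ref{thm:orig}(d) comes from isolated samples whose neighbors form a thin cluster. When the center is included in the fit, \eqref{eq:env} gives $Q_m\le W$, however thin the cluster is. This is enough to dispense with smoothness. Let $\cF$ be the set of all densities with $\E|\log f(X)|<\infty$ and $\E\log(1+\|X\|)<\infty$.

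\begin{thm}\label{thm:univ}
Let $\theta=1$.
\begin{itemize}
\item[(a)] Let $k\ge d$, $m=O(\sqrt n)$ and $\E|\log f(X)|<\infty$. Then $\E|\hH_1-H(X)|\to0$ if and only if $\E\log(1+\|X\|)<\infty$.
\item[(b)] If $k\ge d$ and $m/\sqrt n$ is unbounded, then $\limsup_n\E\hH_1=\infty$ for some $f\in\cF$. If $k<d$, the average in \eqref{eq:est} has mean $-\infty$ for some $f\in\cF$.
\item[(c)] Let $k\ge d$. Then $\Var[\hH_1]=O(1/n)$ if $m=O(\log n)$ and $f\in\cF_{s,q}$ for some $s,q>0$. The same holds if $m$ is fixed and $\E\log^2f(X)+\E\log^2(1+\|X\|)<\infty$.
\end{itemize}
\end{thm}

The main difficulty is the uniform integrability of $W$ as $m\to\infty$. It is large when the center sits in a hole of $\mu$, and a general density can have holes at every scale. We show that each hole has a cost in entropy, so that their total contribution is finite. Put
\[
V(x,r)=\int e^{-\|y-x\|^2/(8r^2)}\,d\mu(y),\qquad D_r(x)=\frac{V(x,2r)}{\mu(B(x,r))}.
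\]

\begin{lemma}\label{lem:holes}
There are constants $t_0,C$ depending only on $d$ such that, for $f\in\cF$ and an independent standard Gaussian vector $N$,
\[
\sum_{l\ge1}\int D_{2^{-l}}\,\ind\{D_{2^{-l}}>t_0\}\,d\mu\;\le\;C\,[H(X+4N)-H(X)]<\infty .
\]
\end{lemma}

\section{Rates of convergence}

Let $\cH_s(L)$ be the set of densities supported in $B(0,L)$ with $\|f\|_{C^s}\le L$. No lower bound on $f$ is assumed. Put
\[
\beta=\min(s,2),\qquad \tau=(m/n)^{\beta/(\beta+d)} .
\]

\begin{thm}\label{thm:rate}
The following upper bounds hold uniformly over $\cH_s(L)$.
\begin{itemize}
\item[(a)] If $k\ge d$ and $m=O(\log n)$, then
\[
|\E\hH_1-H(X)|\le C\tau,\qquad \E(\hH_1-H(X))^2\le C(\tau^2+1/n).
\]
\item[(b)] If $k\ge d+2$, $s>1$ and $m=\lceil\log n\rceil$, then
\[
|\E\hH_0-H(X)|\le n^{-\gamma+o(1)},\qquad \gamma=\min\Big\{\frac{\beta}{\beta+d},\,\frac{s-1}{s+1}\Big\}.
\]
When the second entry is strictly smaller and $L$ is large enough, the largest bias over $\cH_s(L)$ equals $n^{-\gamma+o(1)}$.
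\end{itemize}
\end{thm}

\section{Samples near a lower dimensional surface}

The next model has the form of the noisy functional relationships simulated in \cite[Section~5]{GOV}. Let $d=d_0+d_1$ with $d_0,d_1\ge1$, let $0<\sigma\le1$, and let
\[
X=(T,\;g(T)+\sigma T').
\]
Here $(T,T')$ has a density on $[0,1]^{d_0}\times[0,1]^{d_1}$ with values in $[1/L,L]$. The map $g:\R^{d_0}\to\R^{d_1}$ satisfies $\|\nabla g\|\le L$, and $\nabla g$ is $\kappa$-Lipschitz with $0\le\kappa\le L$.

\begin{thm}\label{thm:tube}
Let $\theta=0$ and $k\ge d+3$, or $\theta=1$ and $k\ge d$. There is $C=C(k,d,L)$ such that, whenever $\sigma\ge\kappa n^{-2/d_0}$,
\[
\E|\hH_\theta-H(X)|\le C,\qquad\text{whereas}\qquad \E\hH_{\rm KL}-H(X)\ge d_1\log\frac{n^{-1/d_0}}{\sigma}-C .
\]
\end{thm}

The estimators use no knowledge of $g$, $d_0$ or $\sigma$. For linear $g$ the bound holds at every noise level.

\section{Discussion}

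\subsection{Consistency of NN estimators}
The estimator and the idea of a universal bias are from \cite{GOV}. For order statistics and the Efron--Stein argument we follow Biau and Devroye \cite{BD}. Devroye and Gy\"orfi \cite{DG} proved that the logarithmic moment characterizes $L_1$ consistency of the KL estimator with $k=1$. Theorem~\ref{thm:univ}(a) obtains the same criterion for a score that also depends on directions and on a growing number of neighbors. The principle behind Lemma~\ref{lem:holes}, that holes lower entropy at each scale, is known from the dimension theory of porous measures \cite{Shm,SSS}.

\subsection{Earlier rates}
For $s\le2$, Jiao, Gao and Han \cite{JGH} bounded the root mean squared error of KL on periodic H\"older balls by $n^{-s/(s+d)}\log n+n^{-1/2}$, and conjectured that the logarithm can be removed. Zhao and Lai \cite{ZL} have the same logarithm for a truncated KL estimator. Theorem~\ref{thm:rate}(a) has the factor $(\log n)^{s/(s+d)}$ when $m=\lceil\log n\rceil$, and no logarithm when $m$ is fixed. With $\Phi$ deleted, its proof also gives the conjectured rate for KL on $\cH_s(L)$. These bounds match the minimax lower bound of \cite{HJWW} up to logarithms. Faster rates for KL and its weighted forms are known under stronger assumptions \cite{DF,BSY}.

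\subsection{Strong dependence}
The failure of ball-based estimators under strong dependence was shown in \cite{GVG}. Gorle and Weissman \cite{GW} computed the limiting bias of the Kraskov--St\"ogbauer--Grassberger estimator on a Gaussian channel at the critical scale $\sigma\asymp n^{-1/d_0}$. The new part of Theorem~\ref{thm:tube} is the upper bound below that scale.

\subsection{What remains open}
Theorem~\ref{thm:orig} does not cover the curve $q(s-1)=2(s+d)$ itself, and we do not claim that the condition on $(s,q)$ in part (b) is sharp. The error in Theorem~\ref{thm:tube} is bounded; we do not claim that it vanishes uniformly in $\sigma$.

\section{Proofs: common tools}

\subsection{Proof of Proposition~\ref{pro:det}}
We have $M_j=S_0\left(\begin{smallmatrix}1&\bar y^T\\ \bar y&\Sigma+\bar y\bar y^T\end{smallmatrix}\right)$. The Schur complement gives $\det M_j=S_0^{d+1}\det\Sigma$ and $\be^TM_j^{-1}\be=(1+Q_j)/S_0$. The variational formula is the Cauchy--Schwarz inequality. This proves \eqref{eq:id}.

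Since $W\ge1+\sum_{l\le m}e^{-\|y_l\|^2/8}$, we have $e^{-1/2}\le S_0\le W$ and $\Lambda^{-1}I\preceq M_j\preceq CWI$. If $\theta=1$, the maximum in \eqref{eq:id} is at most $S_0$. This proves \eqref{eq:env}.

Finally, $M_{j'}-M_j$ is positive semidefinite with trace at most $CWe^{-\|y_{j+1}\|^2/8}$. Hence $M_j\preceq M_{j'}\preceq(1+\delta)M_j$ with $\delta=CW\Lambda e^{-\|y_{j+1}\|^2/8}$. So $\log\det M$, $\log S_0$ and $\log(1+Q)$ each change by at most $(d+1)\log(1+\delta)$. Together with the bound on $1+Q$ in \eqref{eq:env}, this gives \eqref{eq:incr}. \qed

\subsection{Proof of Lemma~\ref{lem:ball}}
We use a standard maximal volume argument. Suppose vectors $u_l$ span $\R^D$ and $|\langle a,u_l\rangle|\le\eps$ for a unit vector $a$. Project them to $a^\perp$ and select $D-1$ of them whose projections have the largest absolute determinant. By Cramer's rule, every projection is a combination of the selected ones with coefficients in $[-1,1]$. Hence every $u_l$ is within $D\eps$ of the hyperplane spanned by the selected vectors.

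(a) The $k$ nearest points have weights at least $1/2$, and $(1,y_l)$ is obtained from $(1,z_l)$ by an expanding diagonal map that fixes $\be$. So $\Lambda\le2\Lambda_0$.

For the tail bound we may assume that $\eps$ is small. If $\Lambda_0>\eps^{-2}$, there are $J$ and a unit vector $a=(a_0,a')$ with $\theta|a_0|\le2\eps$ and $|\langle a,(1,z_l)\rangle|\le2\eps$ for $l\in J$.

For $\theta=0$, apply the selection to the vectors $(1,z_l)$, $l\in J$. The unit normal $(h_0,h')$ of the resulting hyperplane has $|h_0|\le\|h'\|+C\eps$, so $\|h'\|\ge1/2$. Thus $k-d$ points are within $C\eps$ of the affine hull of $d$ others. For $\theta=1$ we have $\|a'\|\ge1/2$ and $|\langle a',z_l\rangle|\le4\eps$. Applying the selection in $\R^d$ shows that $k-d+1$ points are within $C\eps$ of the linear span of $d-1$ others. In both cases, take a union bound over the labels and condition on the selected points.

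(b) For $l\ge0$ let $E_l=\{2^{-l-1}<r\le2^{-l}\}$, $\Theta_l=\exp(4^l)$ and $\pi_l=\min(1,A2^{-l})$. Note that $\Pr(\|z_1\|\le2^{-l})\le\pi_l$. Call the $k$ nearest points inner and the last point outer. On $E_l$ we have $w_{k+1}^{-1/2}\le\Theta_l$.

On $E_l\cap\{\Lambda>\eps^{-2}\}$, with $\eps$ small, apply the selection to the $k+1$ vectors $\sqrt{w_i}\,v_i$. As in (a), we obtain $d$ points whose affine hull is within $C2^{-l}\eps$ of all inner points and within $C\Theta_l\eps$ of the outer point. A union bound over the labels gives
\begin{equation}\label{eq:tail}
\Pr(\Lambda>\eps^{-2},E_l)\le C\pi_l\,(A2^{-l}\eps)^{2p}\min(1,A\Theta_l\eps).
\end{equation}
Indeed, if the outer point is not selected, the three factors come from one selected point, from $2p$ unselected inner points, and from the outer point. If it is selected, at least $2p+1$ inner points are unselected, and $\min(1,A2^{-l}\eps)\le\pi_l\min(1,A\Theta_l\eps)$.

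Integrating \eqref{eq:tail} against $\eps^{-2p-1}d\eps$ gives
\[
\E\Lambda^p\le C+CA^{2p}\sum_{l\ge0}\pi_l4^{-l}(1+\log A+4^l)\le CA^{2p}\log(2A).
\]
Integrating against $\eps^{-2p-3/2}d\eps$ gives $\E[\Lambda^{p+1/4};E_l]\le CA^{2p+1}\Theta_l$. Since $e^{-2/r^2}\le\Theta_l^{-2}$ on $E_l$, the second bound follows. \qed

\subsection{Order statistics and NN distances}
Write $\bar f_r(x)=\mu(B(x,r))/(c_dr^d)$, $U_j=\mu(B(X_1,\rho_j))$ and $U=U_{k+2}$. We use three standard facts.
\begin{itemize}
\item The $U_j$ are independent of $X_1$ and are the order statistics of $n-1$ uniform variables. So $\|nU_j\|_p\le C_pj$, $\Pr(nU_j<t)\le t^j$, and $\E\log(nU_k)=\psi(k)+O(1/n)$.
\item Let $\cO_j=\sigma(X_1,\rho_{j+1},\rho_{j+2},\dots)$ and $\cO=\cO_{k+1}$. Given $\cO_j$, the vectors $(X_{(l)}-X_1)/\rho_{j+1}$, $l\le j$, taken in random order, are i.i.d. Their density relative to $\lambda$ is $f(X_1+\rho_{j+1}z)/\bar f_{\rho_{j+1}}(X_1)$.
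\item Almost surely, each sample is among the $j$ nearest neighbors of at most $Cj$ others \cite[Lemma~20.6]{BD}. By exchangeability, the expected number of the $j$ nearest neighbors of $X_1$ in a set $E$ is at most $Cj\mu(E)$.
\end{itemize}
Both $\Phi_j$ and $\Lambda$ are scale invariant, and $W$ is $\cO$-measurable. We will apply Lemma~\ref{lem:ball} conditionally on $\cO$.

\begin{lemma}\label{lem:nn}
\begin{itemize}
\item[(a)] For $n\ge2j$ and $r,R>0$,
\[
\Pr(\rho_j>r)\le3\Pr(\|X\|>R)+Cjn^{-1}(R/r)^d\,\ind\{r\le2R\}.
\]
If $\|X\|\le L$, then $\E\rho_j^d\le CL^dj/n$.
\item[(b)] $\E[W^2\mid X_1,\rho]\le C(1+nV(X_1,\rho))^2$.
\item[(c)] If $\zeta_i$ is a fixed function of $X_i$ and its $j\le n-2$ nearest neighbors, then
\[
\Var\Big[\frac1n\sum_i\zeta_i\Big]\le\frac{Cj}n\,\E[\zeta_1^2(j+nU_{j+1})].
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) A set of diameter $r$ contains at most $j$ samples with $\rho_{j,i}>r$. If $r\le2R$, cover $B(0,R)$ by $C(R/r)^d$ such sets. If $r>2R$, then $\|X_1\|\le R$ and $\rho_j>r$ force at least $n/2$ samples outside $B(0,R)$, and Markov's inequality applies.

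For the last claim, no point lies in $j+1$ of the open balls with centers $X_i$ and radii $\rho_{j,i}/2$. Otherwise the center of the largest would have $j$ samples closer than $\rho_{j,i}$. Now compare volumes.

(b) Given $X_1$ and $\rho$, the samples beyond distance $\rho$ are i.i.d. So $W$ is at most $k+3$ plus a sum of independent $[0,1]$-valued terms of total mean at most $nV/(1-U)$. This suffices if $U\le1/2$. Otherwise $V\ge e^{-1/8}U\ge c$, and we use $W\le n$.

(c) Replace $X_1$ by an independent copy $X_1'$. Let $I$ consist of $1$ and the indices $i$ for which $X_1$ is among the $j$ nearest neighbors of $X_i$. Define $I'$ likewise in the new sample. Only terms indexed by $I\cup I'$ change, and $|I\cup I'|\le Cj$. The Efron--Stein inequality, Cauchy--Schwarz and symmetry bound the variance by $Cjn^{-1}\E\sum_{i\in I\cup I'}\zeta_i^2$. By exchangeability, $\E\sum_{i\in I}\zeta_i^2=(j+1)\E\zeta_1^2$. An index $i\ne1$ lies in $I'$ only if $X_1'\in B(X_i,\rho_{j+1,i})$, which has probability $U_{j+1,i}$ given the original sample.
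\end{proof}

\begin{lemma}\label{lem:log}
Let $p\ge1$ and $\E|\log f(X)|^p+\E\log^p(1+\|X\|)<\infty$. Then $|\log(n\rho_j^d)|^p$ is uniformly integrable in $n$ for each fixed $j$. So is $\log^p\Lambda$ if $k\ge d+1-\theta$. The moment bounds are uniform over $\cH_s(L)$.
\end{lemma}
\begin{proof}
It suffices to prove the following tail bounds, which do not depend on $n$. Lemma~\ref{lem:nn}(a) gives
\[
\Pr(n\rho_j^d>t)\le3\Pr(\|X\|^{2d}>t)+Cjt^{-1/2}.
\]
Separating the case $f(X_{(1)})>\sqrt t$, and otherwise taking a union bound over the samples, gives
\[
\Pr(n\rho_1^d<1/t)\le C\Pr(f(X)>\sqrt t)+Ct^{-1/2}.
\]
Given $\cO$, the quantity $\omega(\eps)$ is at most $C\eps t\rho^d/U$ plus the conditional probability that a random one of the $k+1$ nearest neighbors lies in $\{f>t\}$. Lemma~\ref{lem:ball}(a) with $\eps=t^{-4}$ therefore gives
\[
\Pr(\Lambda>2t^8)\le C\big[\Pr(f(X)>t)+\Pr(n\rho^d>t)+\Pr(nU<1/t)+1/t\big].\qedhere
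\]
\end{proof}

\subsection{Nearly uniform neighborhoods}
For $p\in\{1,2\}$, call $k$ {\em $p$-admissible} if $\theta=1$ and $k\ge d$, or if $\theta=0$ and $k\ge d+2p$.

\begin{lemma}\label{lem:unif}
Let $k$ be $p$-admissible and let $\nu=(1+u)\lambda$ be a probability measure with $\|u\|_\infty\le1/2$. Take $j'$ i.i.d.\ points from $\nu$ as the neighbors of $0$. Let $\Delta=\Phi_{j'}-\Phi_j$ with $k<j<j'\le2j$, or let $\Delta=\Phi_{k+1}$ with $j=j'=k+1$. Then
\[
\E_\nu|\Delta|^p\le Cj^{-6}.
\]
If also $\|u\|_\infty^2\le\eta$ and $|u(z)+u(-z)|\le\eta$ for all $z$, then $|\E_\nu\Delta-\E_\lambda\Delta|\le C\eta j^{-4}$. Moreover, $b_j$ converges to the finite limit $b_\infty$.
\end{lemma}
\begin{proof}
For $\Delta=\Phi_{k+1}$ the moment bound follows from \eqref{eq:env} and Lemma~\ref{lem:ball}. In the other case, condition on $\cO$, so that $\omega(\eps)\le C\eps$. Put $\zeta=\rho_{j+1}/\rho$ and $r=\rho_k/\rho$. By \eqref{eq:incr} and $\log(1+x)\le8x^{1/8}$,
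\[
|\Delta|\le Cj^2\Lambda^{1-\theta+1/8}e^{-\zeta^2/(64r^2)} .
\]
We claim that $\E[|\Delta|^p\mid\cO]\le Cj^4e^{-\zeta^2/128}$. For $\theta=1$ this holds because $\E[\Lambda^{1/4}\mid\cO]\le C$ by Lemma~\ref{lem:ball}(a). For $\theta=0$ and $\zeta\ge16$, use $\zeta^2/(64r^2)\ge\zeta^2/128+2/r^2$ and the second bound in Lemma~\ref{lem:ball}(b). For $\theta=0$ and $\zeta<16$, use $|\Delta|\le Cj\Lambda$ and the first bound there.

Given $\rho_{j+1}$, each of the $j$ nearer points lies within radius $\rho_{j+1}j^{-1/(2d)}$ with probability at least $j^{-1/2}/3$, independently. If $\zeta\le j^{1/(2d)}$, at most $k+1$ of them do, which has probability at most $Ce^{-c\sqrt j}$. Hence $\E e^{-\zeta^2/128}$ decays faster than any power of $j$. This proves the moment bound.

Let $F(t)=\E_{(1+tu)\lambda}\Delta$ for $t\in[0,1]$. Differentiating the product density twice gives $|F''(t)|\le Cj^2\|u\|_\infty^2j^{-6}$. Since $\Delta$ is unchanged when all points are reflected through $0$,
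\[
F'(0)=\tfrac{j'}2\,\E_\lambda[\Delta\cdot(u(z_1)+u(-z_1))].
\]
Taylor's formula gives the second claim.

Up to scaling, the $j'$ points of a homogeneous Poisson process nearest to $0$ are i.i.d.\ from $\lambda$. So for this process $\Phi_j$ has mean $b_j$ and is Cauchy in $L_1$. It also converges almost surely to the untruncated score, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:lln}
Let $f\in\cF$ and let $k$ be $1$-admissible. Suppose that $\Phi_{j\wedge m}$ is uniformly integrable for each fixed $j>k$, and that $\liminf_j\limsup_n\E|\Phi_m-\Phi_{j\wedge m}|=0$. Then $\E|\hH_\theta-H(X)|\to0$.
\end{lemma}
\begin{proof}
By passing to subsequences we may assume that $m$ is constant or tends to infinity. Fix $j\le m$. Almost surely $X_1$ is a Lebesgue point of $f$ with $f(X_1)>0$, and $\rho_{j+1}\to0$. So the $j$ rescaled neighbors converge in total variation to i.i.d.\ points from $\lambda$, and $\bar f_{\rho_k}(X_1)\to f(X_1)$. By uniform integrability and Lemma~\ref{lem:log},
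\[
\E\Phi_j\to b_j,\qquad \E\log(nc_d\rho_k^d)=\E\log\frac{nU_k}{\bar f_{\rho_k}(X_1)}\to\psi(k)+H(X).
\]
Truncating $\log(nc_d\rho_k^d)+\Phi_j$ at a large constant changes it by a uniformly small amount in $L_1$. The average of the truncated terms has variance $O(1/n)$ by Lemma~\ref{lem:nn}(c). So the estimator with $j$ in place of $m$ is $L_1$ consistent. If $m\to\infty$, let $j\to\infty$ along a suitable sequence and use the convergence of $b_j$.
\end{proof}

\subsection{Smooth densities}
Let $f\in\cF_{s,q}$. For all $x,h\in\R^d$,
\begin{equation}\label{eq:smooth}
|f(x+h)-f(x)|\le C\Big(\sqrt{f(x)\|h\|^\beta}+\|h\|^\beta\Big),\qquad |f(x+h)+f(x-h)-2f(x)|\le C\|h\|^\beta .
\end{equation}
Only the first bound for $\beta>1$ needs comment. It follows from Glaeser's inequality $\|\nabla f\|\le Cf^{1-1/\beta}$, obtained by optimizing over $h$ in $0\le f(x)+\langle\nabla f(x),h\rangle+C\|h\|^\beta$. In particular,
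\begin{equation}\label{eq:comp}
f(y)\le C(f(x)+\|x-y\|^\beta),\qquad f(x)\le C(\bar f_r(x)+r^\beta).
\end{equation}
Also $\int\min(f,t)\le C\inf_R(tR^d+R^{-q})\le Ct^{q/(q+d)}$. Hence Lemma~\ref{lem:log} applies for every $p$.

Define
\[
\eta=\rho_{m+1}^\beta/f(X_1),\qquad \cG=\{\eta\le c_0\},\qquad Z=nU_{m+1}/m,
\]
where $c_0$ is a small constant. All three are $\cO_j$-measurable for every $j\le m$. By \eqref{eq:smooth}, $f\ge f(X_1)/2$ within distance $(c_0f(X_1))^{1/\beta}$ of $X_1$. Hence $U_{m+1}\ge cf(X_1)^{1+d/\beta}\min(\eta,1)^{d/\beta}$. Since $\tau^{1+d/\beta}=m/n$, this gives
\[
\min(\eta,1)\le\min(\eta,1)^{d/(\beta+d)}\le C(1+Z)\min\{1,\tau/f(X_1)\}.
\]
Call a variable $Y\ge0$ {\em tame} if $\E[Y^2\mid X_1]\le C$. For tame $Y$, the conditional Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:tame}
\E[\eta;\cG]+\E[Y;\cG^c]\le C\delta_n,\qquad \delta_n:=\int\min(f,\tau)\le C\tau^{q/(q+d)}.
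\end{equation}
On $\cH_s(L)$ we have $\delta_n\le C\tau$.

Put $j_0=k+1$ and $j_l=\min(2j_{l-1},m)$, stopping at $m$. Then $\Phi_m=\sum_l\Delta_l$, where $\Delta_0=\Phi_{j_0}$ and $\Delta_l=\Phi_{j_l}-\Phi_{j_{l-1}}$. On $\cG$, by \eqref{eq:smooth}, the conditional law of the rescaled neighbors given $\cO_{j_l}$ satisfies the hypotheses of Lemma~\ref{lem:unif}, with $C\eta$ in place of $\eta$. So for $p$-admissible $k$,
\begin{equation}\label{eq:good}
\ind_\cG\,\E[|\Delta_l|^p\mid\cO_{j_l}]\le Cj_l^{-6},\qquad |\E[\Phi_m-b_m;\cG]|\le C\,\E[\eta;\cG].
\end{equation}
Let $\Xi=\log(f(X_1)/\bar f_{\rho_k}(X_1))$. The bias equals $\E[\Xi+\Phi_m-b_m]+O(1/n)$, and $|\Xi|\le C\eta$ on $\cG$. Therefore
\begin{equation}\label{eq:bias}
\E\hH_\theta-H(X)=\E[\Xi+\Phi_m;\cG^c]+O(\delta_n+1/n).
\end{equation}

\section{Proof of Theorem~\ref{thm:orig}}

\subsection{Parts (a) and (b)}
Take $p=1$ for (a) and $p=2$ for (b). The hypothesis on $(s,q)$ is equivalent to
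\begin{equation}\label{eq:crit}
\frac{2p}{s+1}\Big(1+\frac{s+d}q\Big)<1 .
\end{equation}

{\bf Mass near a hyperplane.} We show that, given $\cO$, we have $\omega(\eps)\le A\eps$ with
\begin{equation}\label{eq:A}
A=C\big(1+(\rho^{s+d}/U)^{1/(s+1)}\big).
\end{equation}
Let $B=B(X_1,\rho)$, $0<h\le\rho$ and $y\in B$. The set $B\cap B(y,h)$ contains a ball of radius $h/2$. On $B(y,h)$, the density differs from its Taylor polynomial at $y$ by at most $Ch^s$. Equivalence of norms on polynomials of bounded degree gives
\[
f(y)\le C\big[h^{-d}\mu(B\cap B(y,h))+h^s\big].
\]
Integrate over the points $y\in B$ within $\eps\rho$ of a hyperplane. By Fubini's theorem, their mass is at most $C\eps(U\rho/h+\rho^dh^s)$. The choice $h=\min\{\rho,(U\rho^{1-d})^{1/(s+1)}\}$ gives \eqref{eq:A}.

{\bf Moments of $A$.} Given $X_1$, the variable $U$ is a nondecreasing function of $\rho$. By Chebyshev's association inequality, for $0<\alpha<1$,
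\begin{equation}\label{eq:assoc}
\E(\rho^{s+d}/U)^\alpha\le\E\rho^{\alpha(s+d)}\,\E U^{-\alpha}\le Cn^\alpha\,\E\rho^{\alpha(s+d)} .
\end{equation}
Lemma~\ref{lem:nn}(a), with $R=(nr^d)^{1/(q+d)}$ and with $R=r/3$, gives
\[
\Pr(\rho>r)\le C\min\{1,(nr^d)^{-q/(q+d)},r^{-q}\}.
\]
The three bounds cross at $r=n^{-1/d}$ and $r=n^{1/q}$. Hence $\E\rho^a\le C(n^{-a/d}+n^{a/q-1})\log n$ for $0<a<q$. So \eqref{eq:assoc} is bounded in $n$ whenever $\alpha(1+(s+d)/q)<1$. By \eqref{eq:crit}, $\E A^{2p+\eps}\le C$ for some $\eps>0$.

{\bf The event $\cG^c$.} We have $\Pr(\cG^c)\le Cn^{-c}$ by \eqref{eq:tame}, $|\Phi_j|\le Cm\Lambda$ by \eqref{eq:env}, and $\E[\Lambda^p\mid\cO]\le CA^{2p}\log(2A)$ by Lemma~\ref{lem:ball}(b). All moments of $Z$ are bounded, and so are those of $\Xi$ by Lemma~\ref{lem:log}. Conditioning on $\cO$ and applying H\"older's inequality gives
\begin{equation}\label{eq:bad}
\E\big[(|\Xi|^p+|\Phi_j|^p)(1+Z);\cG^c\big]\le Cn^{-c},\qquad k<j\le m .
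\end{equation}

{\bf Part (a).} The bias is $O(n^{-c})$ by \eqref{eq:bias} and \eqref{eq:bad}. For fixed $j$, the conditional law of the $j$ rescaled neighbors on $\cG$ is at most $2^j\lambda^{\otimes j}$, under which $\Phi_j$ is integrable. With \eqref{eq:bad}, this shows that $\Phi_j$ is uniformly integrable. For $j=(k+1)2^l$, \eqref{eq:good} and \eqref{eq:bad} give $\limsup_n\E|\Phi_m-\Phi_j|\le Cj^{-6}$. Lemma~\ref{lem:lln} now applies.

{\bf Part (b).} Use Lemma~\ref{lem:nn}(c) with \eqref{eq:good} on $\cG$, and with \eqref{eq:bad} and $nU_{j_l+1}\le mZ$ on $\cG^c$. This gives
\[
\Var\Big[\frac1n\sum_i\Delta_{l,i}\Big]\le\frac Cn\big(j_l^{-4}+m^2n^{-c}\big).
\]
There are $O(\log m)$ values of $l$, so the standard deviations sum to $O(n^{-1/2})$. The average of $\log(nc_d\rho_{k,i}^d)$ has variance $O(1/n)$ by Lemma~\ref{lem:nn}(c) and Lemma~\ref{lem:log} with exponent $4$. This proves (b).

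\subsection{Part (c)}
Fix $n$. After a change of scale, $f\ge c$ on a ball of radius $5$. Condition on $X_1$ lying in the concentric unit ball, and move the origin to $X_1$. For small $\eps$ put $t=4\sqrt{\log(1/\eps)}$, and consider the event that:
\begin{itemize}
\item $k$ samples lie in $B(0,1/t)$, within $\eps/t$ of a hyperplane whose distance from $0$ is at least $1/(4t)$;
\item $d+1$ samples lie in small fixed neighborhoods of the vertices of a regular simplex inscribed in the sphere of radius $2$, one in each;
\item all other samples lie outside $B(0,3)$.
\end{itemize}
Its probability is at least $c_nt^{-dk}\eps^{(k-d)_+}$. To see this, place the first $\min(k,d)$ points within $c/t$ of affinely independent points of a hyperplane at distance $1/(2t)$ from $0$. Place the other $(k-d)_+$ within $\eps/t$ of the hyperplane through them.

On this event, let $a$ be the affine function with $a(0)=1$ that vanishes on the hyperplane. Then $|a(y_l)|\le4\eps$ for $l\le k$. For $l>k$ we have $\|y_l\|\ge t$ and $w_la(y_l)^2\le Ce^{-\|y_l\|^2/4}\le C\eps^4$. So $Q_m\ge c_n\eps^{-2}$ by \eqref{eq:id}. The simplex points have $\|y_l\|\le Ct$, and they alone give $\log\det M_m\ge-Ct^2$. Hence, for small $\eps$,
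\[
\Pr(\Phi_m\ge c_n\eps^{-2})\ge c_n\eps^{(k-d)_+}(\log(1/\eps))^{-dk/2}.
\]
It follows that $\E(\Phi_m^+)^p=\infty$ whenever $k<d+2p$.

The same event works for uniform points in $B(0,4)$. It also works for the Poisson process, where the sum of $e^{-t^2\|z\|^2/4}$ over the points $z\notin B(0,3)$ is at most $\eps^2$ with probability at least $1/2$. Taking $p=1$ proves the first claim.

For $k\in\{d+2,d+3\}$, take $p=2$. The variables $\Phi_{m,i}^-$ and $\log\rho_{k,i}$ are square integrable by \eqref{eq:env} and Lemma~\ref{lem:log}. So $\E\hH_0^2=\infty$.

\subsection{Part (d)}
Choose $q'>q$ with $q'(s-1)<2(s+d)$, and a smooth density $\phi$ supported in $B(0,1)$. For each $n$ in a rapidly increasing sequence of large integers, put $R=n^{1/q'}$ and define $h\le1$ by $h^{s+1}R^{d-1}=4m/n$. Consider the two bumps
\begin{equation}\label{eq:bumps}
h^s\phi\Big(\frac{x_1-10R}h,\frac{x_2}R,\dots,\frac{x_d}R\Big),\qquad \frac1n\,\phi(x_1-12R,x_2,\dots,x_d).
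\end{equation}
Their masses are $4m/n$ and $1/n$. Let $f$ be the sum of all these bumps and a multiple of $\phi$ that carries the remaining mass. The bumps have bounded $C^s$ norms and well separated supports, and $\sum R^qm/n<\infty$ along the sequence. So $f$ is smooth and belongs to $\cF_{s,q}$.

Let $n$ be in the sequence. With probability at least $c/n$, the point $X_1$ is the only sample in the second bump and the first bump contains at least $m$ samples. Then all $m$ neighbors of $X_1$ lie in the first bump. Using in \eqref{eq:id} the affine function that vanishes on $\{x_1=10R\}$ gives $1+Q_m\ge(R/h)^2$. Therefore
\[
\E Q_m\ge\frac{cR^2}{nh^2}\ge c\,m^{-2/(s+1)}\,n^{[2(s+d)/q'-(s-1)]/(s+1)} .
\]
The exponent of $n$ is positive. By \eqref{eq:env} and Lemma~\ref{lem:log}, $\E\hH_0\ge\frac12\E Q_m-C\log m$, which tends to infinity along the sequence. \qed

\section{Proof of Theorem~\ref{thm:univ}}

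\subsection{Proof of Lemma~\ref{lem:holes}}
Let $g_\sigma$ be the density of $X+\sigma N$. It is bounded and has a finite logarithmic moment, so its entropy $H(g_\sigma)$ is finite. This entropy is nondecreasing in $\sigma$ and at least $H(X)$.

For $z\in B(x,r/2)$ and $0<\eps\le1$,
\[
g_{8r}(z)\ge c_1r^{-d}V(x,2r),\qquad
g_{\eps r}(z)\le(\eps r)^{-d}\big[\mu(B(x,r))+e^{-1/(16\eps^2)}V(x,2r)\big].
\]
The first bound uses $\|y-z\|^2\le2\|y-x\|^2+r^2$. The second uses $\|y-z\|\ge\|y-x\|/2$ for $y\notin B(x,r)$. Fix $\eps=2^{-a}$, with $a$ a positive integer, such that $\eps^{-d}e^{-1/(16\eps^2)}\le c_1/4$. Put $t_0=1+4\eps^{-d}/c_1$. If $D_r(x)>t_0$, then
\begin{equation}\label{eq:half}
g_{\eps r}(z')\le\tfrac12g_{8r}(z)\qquad\text{for all }z,z'\in B(x,r/2).
\end{equation}

Let $\varphi$ be the centered Gaussian density with $g_{8r}=\varphi*g_{\eps r}$. Put $\Psi(u,v)=u\log(u/v)-u+v\ge0$ and
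\[
J(z)=\int\varphi(z-z')\,\Psi(g_{\eps r}(z'),g_{8r}(z))\,dz' .
\]
By Fubini's theorem, $\int J=H(g_{8r})-H(g_{\eps r})$. We have $\Psi(u,v)\ge v/7$ for $u\le v/2$, and $\varphi\ge cr^{-d}$ on $B(0,r)$. So when $D_r(x)>t_0$, \eqref{eq:half} gives $J\ge cr^{-d}V(x,2r)$ on $B(x,r/2)$. Consequently
\[
\int D_r\ind\{D_r>t_0\}\,d\mu\le C\int J(z)\int_{B(z,r/2)}\frac{d\mu(x)}{\mu(B(x,r))}\,dz\le C\,[H(g_{8r})-H(g_{\eps r})],
\]
because $B(x,r)\supset B(z,r/2)$ in the inner integral. Summed over $r=2^{-l}$, $l\ge1$, the right side telescopes to at most $C(a+3)[H(g_4)-H(X)]$. \qed

\subsection{Part (a)}
Let $f\in\cF$. We first show that $W$ is uniformly integrable.

{\bf The event $\rho\le1$.} Let $r$ be the power of $2$ with $r<\rho\le2r$, and let $t\ge t_0$. If $D_r(X_1)\le t$, then $V(X_1,\rho)\le tU$. By Lemma~\ref{lem:nn}(b),
\[
\E[W^2;\rho\le1,\,D_r(X_1)\le t]\le Ct^2 .
\]
On the other hand, Markov's inequality for $U$ gives $\Pr(\rho>2^{-l}\mid X_1=x)\le C/(n\mu(B(x,2^{-l})))$. By Lemma~\ref{lem:nn}(b) again,
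\[
\E[W;\rho\le1,\,D_r(X_1)>t]\le C\sum_{l\ge1}\int D_{2^{-l}}\ind\{D_{2^{-l}}>t\}\,d\mu .
\]
The right side does not depend on $n$. It tends to $0$ as $t\to\infty$, by Lemma~\ref{lem:holes} and dominated convergence. So $W\ind\{\rho\le1\}$ is uniformly integrable.

{\bf The event $\rho>1$.} For $l\ge0$ let $I_l=\{i:2^l<\rho_{k+2,i}\le2^{l+1}\}$. For $i\in I_l$,
\[
W_i\le C\sum_j\exp\big(-\|X_j-X_i\|^2/(32\cdot4^l)\big),
\]
where $j$ runs over the $m$ neighbors of $X_i$. A set of diameter $2^l$ contains at most $k+2$ points $X_i$ with $i\in I_l$. Fix $R\ge1$ and sum the last display over $i\in I_l$. By this packing bound, each $j$ with $\|X_j\|>R2^l$ contributes at most $C$. The other $j$ together contribute at most
\[
Cm\sum_{i\in I_l}\exp\big(-(\|X_i\|-R2^l)_+^2/(32\cdot4^l)\big)\le CmR^d .
\]
Use these bounds for $l<J$, and use $W\le m+1$ when $\rho>2^J$. This gives
\[
\E[W;\rho>1]\le C\,\E\log^+(2\|X\|/R)+CR^dmJ/n+(m+1)\Pr(\rho>2^J).
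\]
By Lemma~\ref{lem:nn}(a), $\Pr(\rho>2^J)\le3\Pr(\|X\|>2^{J-2})=o(1/J)$. Take $J=\lceil\delta\sqrt n\rceil$ and recall that $m=O(\sqrt n)$. Letting $n\to\infty$, then $\delta\to0$, then $R\to\infty$ shows that $\E[W;\rho>1]\to0$.

{\bf Sufficiency.} By \eqref{eq:env}, $|\Phi_j|\le C(W+\log\Lambda)$ for all $k<j\le m$. This envelope is uniformly integrable, by the above and Lemma~\ref{lem:log}. By the convergence in law in the proof of Lemma~\ref{lem:lln}, $\|y_{j+1}\|\to\infty$ in probability when first $n$ and then $j$ tend to infinity. Since $W$ and $\Lambda$ are tight, \eqref{eq:incr} shows that $\Phi_m-\Phi_{j\wedge m}\to0$ in probability in the same iterated limit. The envelope upgrades this to $L_1$, and Lemma~\ref{lem:lln} applies.

{\bf Necessity.} Fix $X_2,\dots,X_n$ in general position and let $\|X_1\|\to\infty$. Since $m\le n-2$, the summands with $i\ne1$ eventually do not depend on $X_1$. The weights of the neighbors of $X_1$ tend to $e^{-1/2}$. With respect to any $d+1$ of these neighbors, some barycentric coordinate of $X_1$ has order $\|X_1\|$. So $d$ of them form with $X_1$ a simplex of volume at least $c\|X_1\|$, and $\rho_k^d(\det M_m)^{1/2}\ge c\|X_1\|$. By \eqref{eq:id}, for large $\|X_1\|$,
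\[
\hH_1\ge n^{-1}\log\|X_1\|-C(X_2,\dots,X_n).
\]
If $\E\log(1+\|X\|)=\infty$, it follows that $\E\hH_1^+=\infty$.

\subsection{Part (b)}
Let $K_l$ be the cube $(4^l,0,\dots,0)+[0,1]^d$.

{\bf The case $k<d$.} For $l\ge1$, spread mass proportional to $l^{-3}$ uniformly on $K_l$. Then $f\in\cF$. With probability at least $c_nl^{-3(k+1)}$, the points $X_1,\dots,X_{k+1}$ lie in $K_l$ and all others lie in $K_1$. The matrix $M_k$ is singular, since its rank is at most $k+1\le d$. On this event, for large $l$, the trace of $M_m-M_k$ is at most $C_n\exp(-c16^l)$. So $\Phi_m\le C_n-c16^l$ by \eqref{eq:id}, and $\E\Phi_m^-=\infty$. Since $\Phi_m\le C_n$ always and $\log\rho_k$ is integrable, the claim follows.

{\bf The case of large $m$.} Choose a rapidly increasing sequence $n_i$ with $m_{n_i}\ge4^i\sqrt{n_i}$, and put $J_i=\lceil2^{-i}\sqrt{n_i}\rceil$. We may arrange that
\[
n_i16^{2J_{i-1}-J_i}\le1,\qquad \sum_iJ_i(\log n_i)/n_i<1/2 .
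\]
Spread mass $1/n_i$ uniformly on each $K_l$ with $J_i<l\le2J_i$, and the remaining mass on $[0,1]^d$. The density is bounded, and it belongs to $\cF$ because $\sum_iJ_i^2/n_i<\infty$.

Let $n=n_i$ and condition on $X_1\in K_l$, where $J_i<l\le2J_i$. With probability at least $1/4$, no other sample lies in $K_l$ and at least $n/4$ samples lie in $[0,1]^d$. On this event $\rho_k\asymp4^l$ and $S_0\ge cm$.

Let $a(y)$ be the first coordinate of $X_1+\rho_ky$ divided by that of $X_1$. On the same event, a sample in $K_{l'}$ contributes at most $C16^{-|l-l'|}$ to $\sum_jw_ja(y_j)^2$. Each cube with $l'>J_i$ contains at most one other sample in expectation. The lower cubes and $[0,1]^d$ together contribute at most $Cn16^{2J_{i-1}-J_i}\le C$. By Markov's inequality and \eqref{eq:id}, $Q_m\ge cm$ with conditional probability at least $1/8$. Hence
\[
\E Q_m\ge cmJ_i/n_i\ge c2^i .
\]
Since $f$ is bounded, $V(X_1,\rho)\le C\rho^d$. Lemmas~\ref{lem:nn}(b) and~\ref{lem:log} and Jensen's inequality give $\E\log(W\Lambda)\le C$. By \eqref{eq:env}, $\E\hH_1\ge c2^i-C$.

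\subsection{Part (c)}
In the first case, $|\Phi_j|\le C(m+\log\Lambda)$ and Lemma~\ref{lem:log} holds for every exponent. So H\"older's inequality gives \eqref{eq:bad} with $p=2$, and the proof of Theorem~\ref{thm:orig}(b) applies unchanged. Its constants are uniform over $\cH_s(L)$.

In the second case, $\zeta=\log(nc_d\rho_k^d)+\Phi_m$ has bounded second moment by \eqref{eq:env} and Lemma~\ref{lem:log}. By Lemma~\ref{lem:nn}(c), it remains to bound $\E[\zeta^2nU_{m+1}]$. The joint density of $X_1$ and its $m+1$ nearest neighbors depends on $n$ only through the factor $(n-1)\cdots(n-m-1)(1-U_{m+1})^{n-m-2}$. Put $n'=\lceil n/2\rceil$. Since $nu(1-u)^{n-n'}\le C$ on $[0,1]$, the required expectation is at most $C_m$ times the second moment of $\zeta$ under sample size $n'$. This is bounded. \qed

\section{Proof of Theorem~\ref{thm:rate}}

We first show that, for both values of $\theta$,
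\begin{equation}\label{eq:rest}
\E\big[|\Xi|+\log\Lambda+W;\cG^c\big]\le C\tau .
\end{equation}
By \eqref{eq:tame}, it suffices to bound each term by a tame variable plus a nonnegative variable of mean $O(\tau)$. Put $K=n\rho^{\beta+d}$. Lemma~\ref{lem:nn}(a) gives $\E K^{d/(\beta+d)}\le Cn^{-\beta/(\beta+d)}$. Hence
\[
\E\log(1+K)\le C\tau,\qquad \E\min(K,m)\le m^{\beta/(\beta+d)}\,\E K^{d/(\beta+d)}\le C\tau .
\]

{\bf The term $\Xi$.} By \eqref{eq:comp}, $f(X_1)/\bar f_{\rho_k}(X_1)\le C(1+K/(nU_k))$. So
\[
\Xi^+\le C+|\log(nU_k)|+\log(1+K).
\]
If $\rho_k^\beta\le\tau$, then $\bar f_{\rho_k}(X_1)\le C(f(X_1)+\tau)$. Otherwise $\bar f_{\rho_k}(X_1)\le CU_k\tau^{-d/\beta}\le C\tau nU_k$. So $\Xi^-\le C+nU_k+\tau/f(X_1)$. The last term has mean at most $c_dL^d\tau$.

{\bf The term $\log\Lambda$.} Since $\cG\in\cO$, we may replace it by its conditional mean. By \eqref{eq:comp}, $\omega(\eps)\le C\eps(1+K/(nU))$. Lemma~\ref{lem:ball}(a) gives
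\[
\E[\log\Lambda\mid\cO]\le C\big(1+|\log(nU)|+\log(1+K)\big).
\]

{\bf The term $W$.} By \eqref{eq:comp}, $nV(X_1,\rho)\le C(nU+K)$. So $W'=W/(1+nU+K)$ satisfies $\E[W'^2\mid X_1,\rho]\le C$, by Lemma~\ref{lem:nn}(b). Since $W\le2m$,
\[
W\le W'(1+nU)+(W'+2)\min(K,m).
\]
The first summand is tame and the second has mean $O(\tau)$. This proves \eqref{eq:rest}.

Combining \eqref{eq:rest} with \eqref{eq:bias} and \eqref{eq:env} gives
\begin{equation}\label{eq:final}
\E\hH_\theta-H(X)=\tfrac12\E[Q_m;\cG^c]+O(\tau).
\end{equation}
For $\theta=1$ we have $Q_m\le W$, so the bias is $O(\tau)$. With the variance bound in Theorem~\ref{thm:univ}(c), this proves (a).

For $\theta=0$, fix a small $\eps>0$ and put $\alpha=\max\{(2+\eps)/(s+1),\,d/(s+d)\}<1$. Lemma~\ref{lem:ball}(b) and \eqref{eq:A} give $\E[Q_m\mid\cO]\le Cm(1+(\rho^{s+d}/U)^\alpha)$. Since $\alpha(s+d)\ge d$ and $\rho\le2L$, we have $\E\rho^{\alpha(s+d)}\le C/n$. By \eqref{eq:assoc},
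\[
\E[Q_m;\cG^c]\le Cm(\tau+n^{\alpha-1}).
\]
As $\eps$ is arbitrary, this gives the upper bound in (b).

For the lower bound, use one pair of bumps \eqref{eq:bumps} with $R=10$, together with a multiple of $\phi$. This density lies in $\cH_s(L)$ for large $L$. On the event used in the proof of Theorem~\ref{thm:orig}(d), we have $f(X_1)\le C/n$ and $\rho\ge1$, so $\cG$ fails. Hence $\E[Q_m;\cG^c]\ge cn^{-1}(n/m)^{2/(s+1)}$. In the stated case this dominates $\tau$ in \eqref{eq:final}. \qed

\section{Proof of Theorem~\ref{thm:tube}}

The map $(T,\sigma T')\mapsto X$ has unit Jacobian and is bi-Lipschitz, with constants depending only on $L$. So $f\asymp\sigma^{-d_1}$ on its support, which has bounded diameter, and $H(X)=d_1\log\sigma+O(1)$. For $x$ in the support,
\begin{equation}\label{eq:mass}
\mu(B(x,r))\asymp\min(r,1)^{d_0}\min(r/\sigma,1)^{d_1}.
\end{equation}
In particular $U_k\le C\rho_k^{d_0}$, so $\E\log(n\rho_k^d)\ge-(d_1/d_0)\log n-C$. This proves the bound for KL. Also \eqref{eq:mass} gives $V(X_1,\rho)\le CU$, so $\E[W\mid X_1,\rho]\le C(1+nU)$ by Lemma~\ref{lem:nn}(b).

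Write $X_1=(T_1,\cdot)$ and define a linear map on $\R^{d_0}\times\R^{d_1}$ by
\[
G(u,u')=\Big(\frac u\rho,\;\frac{u'-\nabla g(T_1)u}{\min(\rho,\sigma)}\Big).
\]
By \eqref{eq:mass}, $v:=1/\det G\asymp\sigma^{d_1}U$. Put $x_l=G(X_{(l)}-X_1)$ and $\chi=1+(nU)^{2/d_0}$. We claim that
\begin{equation}\label{eq:flat}
\|x_l\|\le C\chi\,(1+\rho_l/\rho)^2 .
\end{equation}
This is clear if $\rho\le\sigma$. If $\rho>\sigma$, Taylor's formula bounds the second component of $x_l$ by $C+\kappa\rho_l^2/\sigma$. The claim then follows from $\kappa\rho^2/\sigma\le n^{2/d_0}\rho^2\le C(nU)^{2/d_0}$.

Let $\widetilde M=\theta\,\be\be^T+\sum_{l\le m}w_l(1,x_l)(1,x_l)^T$. Since $x_l=\rho_kGy_l$, we have $\det\widetilde M=(\rho_k^d/v)^2\det M_m$ and $\be^T\widetilde M^{-1}\be=\be^TM_m^{-1}\be$. By \eqref{eq:id},
\[
\log(nc_d\rho_k^d)+\Phi_m=\log(nc_dv)+\tfrac12\log\det\widetilde M-\tfrac{d+3}2\log S_0+\tfrac12Q_m .
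\]
By \eqref{eq:flat} and $\rho_l/\rho\le\|y_l\|$, the trace of $\widetilde M$ is at most $C\chi^2W$.

Given $\cO$, the points $x_1,\dots,x_{k+1}$ in random order are i.i.d. They have norm at most $C\chi$ and Lebesgue density at most $C\sigma^{-d_1}v/U\le C$. Divided by $C\chi$, they satisfy the hypotheses of Lemma~\ref{lem:ball} with $\omega(\eps)\le C\chi^d\eps$. For the corresponding $\Lambda_0$ we have $\|\widetilde M^{-1}\|\le2\Lambda_0$. Therefore
\[
\big|\log(nc_d\rho_k^d)+\Phi_m-H(X)\big|\le C\big[\,|\log(nU)|+\log(\chi W\Lambda_0)+W\Lambda_0^{1-\theta}\big].
\]
Lemma~\ref{lem:ball}(a) gives $\E[\log\Lambda_0\mid\cO]\le C\log(2\chi)$. When $\theta=0$ it also gives $\E[\Lambda_0\mid\cO]\le C\chi^{2d}$, because $k-d\ge3$. Since $W$ is $\cO$-measurable and $nU$ has bounded moments, the right side has bounded mean. Finally, $b_m$ is bounded by Lemma~\ref{lem:unif}. Averaging over the samples completes the proof. \qed

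{\small
\begin{thebibliography}{99}
\bibitem{BSY} T.~B. Berrett, R.~J. Samworth and M.~Yuan. Efficient multivariate entropy estimation via $k$-nearest neighbour distances. {\em Ann. Statist.}, 47:288--318, 2019.
\bibitem{BD} G.~Biau and L.~Devroye. {\em Lectures on the Nearest Neighbor Method}. Springer, 2015.
\bibitem{DF} S.~Delattre and N.~Fournier. On the Kozachenko--Leonenko entropy estimator. {\em J. Statist. Plann. Inference}, 185:69--93, 2017.
\bibitem{DG} L.~Devroye and L.~Gy\"orfi. On the consistency of the Kozachenko--Leonenko entropy estimate. arXiv:2102.12952, 2021.
\bibitem{GVG} S.~Gao, G.~Ver Steeg and A.~Galstyan. Efficient estimation of mutual information for strongly dependent variables. arXiv:1411.2003, 2014.
\bibitem{GOV} W.~Gao, S.~Oh and P.~Viswanath. Breaking the bandwidth barrier: geometrical adaptive entropy estimation. arXiv:1609.02208, 2016. Journal version in {\em IEEE Trans. Inform. Theory}, 2018. Our references are to the arXiv text.
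\bibitem{GOV17} W.~Gao, S.~Oh and P.~Viswanath. Density functional estimators with $k$-nearest neighbor bandwidths. arXiv:1702.03051, 2017.
\bibitem{GW} A.~Gorle and T.~Weissman. A Poisson transition and bias law for KSG mutual-information estimation. arXiv:2610.37941, 2026.
\bibitem{HJWW} Y.~Han, J.~Jiao, T.~Weissman and Y.~Wu. Optimal rates of entropy estimation over Lipschitz balls. {\em Ann. Statist.}, 48:3228--3250, 2020.
\bibitem{HJ} N.~L. Hjort and M.~C. Jones. Locally parametric nonparametric density estimation. {\em Ann. Statist.}, 24:1619--1647, 1996.
\bibitem{JGH} J.~Jiao, W.~Gao and Y.~Han. The nearest neighbor information estimator is adaptively near minimax rate-optimal. {\em NeurIPS}, 2018. arXiv:1711.08824.
\bibitem{KL} L.~F. Kozachenko and N.~N. Leonenko. Sample estimate of entropy of a random vector. {\em Probl. Inf. Transm.}, 23:95--101, 1987.
\bibitem{Loa} C.~R. Loader. Local likelihood density estimation. {\em Ann. Statist.}, 24:1602--1618, 1996.
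\bibitem{LP} D.~Lombardi and S.~Pant. A non-parametric $k$-nearest neighbour entropy estimator. arXiv:1506.06501, 2015.
\bibitem{LSB} W.~M. Lord, J.~Sun and E.~M. Bollt. Geometric $k$-nearest neighbor estimation of entropy and mutual information. {\em Chaos}, 28:033114, 2018.
\bibitem{SSS} T.~Sahlsten, P.~Shmerkin and V.~Suomala. Dimension, entropy, and the local distribution of measures. arXiv:1110.6011, 2011.
\bibitem{Shm} P.~Shmerkin. Porosity, dimension, and local entropies: a survey. arXiv:1110.5682, 2011.
\bibitem{ZL} P.~Zhao and L.~Lai. Analysis of KNN information estimators for smooth distributions. arXiv:1810.11571, 2018.
\end{thebibliography}}

\end{document}
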